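\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\R}{\mathrel{R}}
\newcommand{\mltst}[1]{\{\!\{#1\}\!\}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\WL}{WL}
\DeclareMathOperator{\WLD}{W_{1/2}}

\begin{document}

\title[Sesquiclosure and the $3$-dim WL]{On the sesquiclosure and the
$3$-dimensional Weisfeiler-Leman algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Ren, and Ponomarenko stated that the sesquiclosure, a simplified form of
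Weisfeiler's depth-$1$ stabilization, is exactly as strong as the
$3$-dimensional Weisfeiler-Leman algorithm. We show that this statement is
false. The incidence graphs of two biplanes on $16$ points give a
counterexample that can be checked by hand.

We also give a short proof of a corrected statement, in which the
$3$-dimensional algorithm may not vary its third coordinate freely. The valid
parts of the original statement follow from it. The lower bound on the
Weisfeiler-Leman dimension of projective planes, which had been deduced from
the false part, is proved directly.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The algorithm of B.~Weisfeiler and A.~Leman \cite{WL68} assigns to a
graph~$\cG$ a coherent configuration $\WL(\cG)$, a canonical partition of the
pairs of vertices. There are two classical ways to strengthen it. One is to
color triples instead of pairs, which leads to the $3$-dimensional
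algorithm~$\WL_3$, see~\cite{CFI}. The other, Weisfeiler's deep stabilization
\cite[Section~O]{Wei76}, is to individualize each vertex in turn and compare the
resulting coherent configurations.

G.~Chen, Q.~Ren, and I.~Ponomarenko \cite{CRP} formalized a simplified version of
the second approach as the \emph{sesquiclosure} $\WLD(\cG)$; the definitions are
recalled in Sections~\ref{s:cc} and~\ref{s:wl}. Their main results
\cite[Theorems~1.1 and~1.2]{CRP}\footnote{The numbering is that of the arXiv
version of November 2023.} make four assertions about colored graphs:
\begin{enumerate}
\item[(I)] $\WL_3(\cG)=\WL_3(\WLD(\cG))$;
\item[(II)] $\pr_2\WL_3(\cG)=\WLD(\cG)$;
\item[(III)] $\WL_3$-equivalence coincides with $\WLD$-equivalence;
\item[(IV)] a graph is identified by $\WL_3$ exactly when it is identified
by~$\WLD$.
\end{enumerate}
We set out to simplify the proof of these results. At full strength this is
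impossible, because assertions (II), (III), and (IV) are false.

\begin{theorem}\label{t:counter}
There are uncolored graphs $\cG_0$ and $\cG_1$, with $32$ vertices each, such
that
\begin{enumerate}
\item[(1)] $\pr_2\WL_3(\cG_1)\ne\WLD(\cG_1)$,
\item[(2)] $\cG_0$ and $\cG_1$ are $\WLD$-equivalent but not
$\WL_3$-equivalent,
\item[(3)] $\cG_0$ is identified by $\WL_3$ but not by $\WLD$.
\end{enumerate}
\end{theorem}

Statement~(3) also refutes the ``only if'' part of \cite[Corollary~1.3]{CRP}. The
faulty step of the original argument is located in Remark~\ref{r:gap}. Both
graphs are incidence graphs of \emph{biplanes}, i.e., of symmetric
$2$-$(v,k,2)$ designs, and the sesquiclosure sees nothing of a biplane except
its parameters.

\begin{theorem}\label{t:biplane}
Let $\cG$ and $\cG'$ be the incidence graphs of biplanes with the same block
size $k\ge 4$. Then $\WLD(\cG)=\WL(\cG)$ has rank~$4$, and $\cG$ and $\cG'$ are
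$\WLD$-equivalent.
\end{theorem}

To repair (II)--(IV), one has to weaken the algorithm $\WL_3$. When it refines
the color of a triple, it substitutes an arbitrary vertex into each of the three
coordinates. The \emph{anchored} algorithm $\WL_3^-$ does this for the first two
coordinates only; the third may only be overwritten by one of the first two, see
formula~\eqref{e:anch}.

\begin{theorem}\label{t:correct}
The equality $\pr_2\WL_3^-(\cG)=\WLD(\cG)$ holds for all colored graphs~$\cG$,
and $\WL_3^-$-equivalence coincides with $\WLD$-equivalence. In particular, a
graph is identified by $\WL_3^-$ exactly when it is identified by~$\WLD$.
\end{theorem}

The proof uses neither pebble games nor the theory of $m$-ary coherent
configurations. It yields (I) and the half of each of (II)--(IV) that is not
excluded by Theorem~\ref{t:counter}.

\begin{corollary}\label{c:valid}
Every colored graph $\cG$ satisfies
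$$
\WL_3(\cG)=\WL_3(\WLD(\cG))\quad\text{and}\quad \WLD(\cG)\le\pr_2\WL_3(\cG).
$$
Furthermore, $\WL_3$-equivalent graphs are $\WLD$-equivalent, and hence a graph
identified by $\WLD$ is identified by~$\WL_3$.
\end{corollary}

In \cite[Corollary~1.5]{CRP}, the false half of (III) was used to show that the
incidence graph of a projective plane has Weisfeiler-Leman dimension at
least~$4$, provided that some plane of the same order has a nonisomorphic
incidence graph. This conclusion is correct, by the following theorem.

\begin{theorem}\label{t:planes}
Any two finite projective planes of equal order have $\WL_3$-equivalent
incidence graphs.
\end{theorem}

The inequality $\pr_2\WL_3(\cG)\le \mathrm{W}(\cG)$ for the full depth-$1$
stabilization $\mathrm{W}$ \cite[formula~(1)]{CRP} was also derived from~(II). We
neither prove nor disprove it here.

Let us indicate the origin of the ideas used below. One dimension lower, it is
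known that individualizing a vertex and running color refinement is strictly
weaker than~$\WL$. This was shown by Rattan and Seppelt~\cite{RS}, and by Zhang,
Feng, Du, He, and Wang~\cite{ZFDHW} for variants in which the runs for different
vertices exchange colors. The anchored algorithm is an analog of those variants.
The biplanes with $k=6$ were classified by Hussain~\cite{Hus}, see
also~\cite{AS}, and Lemma~\ref{l:unique} is proved by his method. We present two
of them in the manner of Wallis~\cite{Wal}. In this form, $\cG_0$ and $\cG_1$ are
the Cai-F\"urer-Immerman graphs \cite{CFI,Fur} over the cube, and the parity
argument in Lemma~\ref{l:two} is the usual one for such graphs. The proof of
Theorem~\ref{t:correct} keeps two sound ideas of~\cite{CRP}: fixing one
coordinate of a triple (see also \cite[Section~3]{Pon}), and comparing triples
through one-point extensions. No result of~\cite{CRP} is assumed.

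Sections~\ref{s:cc} and~\ref{s:wl} contain the definitions. Biplanes are studied
in Section~\ref{s:biplanes} and the anchored algorithm in
Section~\ref{s:anchored}; these two sections are independent.
Theorems~\ref{t:counter}--\ref{t:correct} and Corollary~\ref{c:valid} are deduced
in Section~\ref{s:proofs}, and Theorem~\ref{t:planes} is proved in
Section~\ref{s:planes}.

\section{Coherent configurations}\label{s:cc}

We use the notation of~\cite{CRP}. The elementary facts recalled in
Subsection~\ref{ss:not} can be found in~\cite{CP}.

\subsection{Notation}\label{ss:not}
Let $\Omega$ be a finite set. The diagonal of $\Delta\times\Delta$ is denoted
by~$1_\Delta$, and $1_\alpha=\{(\alpha,\alpha)\}$. For $s\subseteq\Omega^2$, we
write $s^*$ for the transpose of $s$ and put
$\alpha s=\{\beta:(\alpha,\beta)\in s\}$.

A \emph{rainbow} $\cX$ is a partition of $\Omega^2$ that is invariant under
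transposition and in which $1_\Omega$ is a union of classes. The classes are the
\emph{basis relations}, their unions are the \emph{relations}, and their number
is the \emph{rank}. The class containing $(\alpha,\beta)$ is
$r(\alpha,\beta)$. A set $\Delta$ is a \emph{fiber} if $1_\Delta$ is a basis
relation. We write $\cX\le\cY$ if $\cY$ refines~$\cX$. A vertex colored graph is
regarded as the rainbow formed by the diagonals of its color classes, its edges,
and its nonedges.

A rainbow is a \emph{coherent configuration} if for all basis relations $u,v,w$
the \emph{intersection number} $|\alpha u\cap\beta v^*|$ is the same for all
$(\alpha,\beta)\in w$. The smallest coherent configuration $\ge\cG$ is
$\WL(\cG)$. In a coherent configuration, a composition of relations is a
relation, and both projections of a basis relation are fibers, called its
\emph{supports}. Hence if $\{\alpha\}$ and $\Delta$ are fibers, then
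$\{\alpha\}\times\Delta$ and $\Delta\times\{\alpha\}$ are basis relations.

An \emph{algebraic isomorphism} $\psi:\cY\to\cY'$ of coherent configurations is a
bijection between their basis relations that preserves the intersection numbers.
It extends to unions, induces a bijection between the fibers, and respects
transposition and supports. It also induces an order preserving bijection
between the coherent configurations $\le\cY$ and those $\le\cY'$, and restricts
to an algebraic isomorphism on each of them.

\subsection{Point extensions}
Let $\cX$ be a coherent configuration and $\alpha\in\Omega$. The \emph{one-point
extension} $\cX_\alpha$ is the smallest coherent configuration $\ge\cX$ having
the fiber~$\{\alpha\}$. Its basis relation containing $(\beta,\gamma)$ is denoted
by $r_\alpha(\beta,\gamma)$. An \emph{$\alpha\alpha'$-extension} of an algebraic
isomorphism $\varphi:\cX\to\cX'$ is an algebraic isomorphism
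$\cX_\alpha\to\cX'_{\alpha'}$ that extends $\varphi$ and takes $1_\alpha$
to~$1_{\alpha'}$.

\begin{lemma}\label{l:ext}
Let $\cY\ge\cX$ and $\cY'\ge\cX'$ be coherent configurations, and let
$\{\alpha\}$ be a fiber of~$\cY$.
\begin{enumerate}
\item[(1)] If an algebraic isomorphism $\psi:\cY\to\cY'$ extends
$\varphi:\cX\to\cX'$ and $\psi(1_\alpha)=1_{\alpha'}$, then $\varphi$ has an
$\alpha\alpha'$-extension.
\item[(2)] If $s$ is a relation of $\cX$ and $\alpha s$ is a fiber of $\cY$, then
$\alpha s$ is a fiber of~$\cX_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the minimality of one-point extensions, $\psi$ takes $\cX_\alpha$ to
$\cX'_{\alpha'}$, which gives~(1). Statement~(2) holds because $\alpha s$ is a
union of fibers of $\cX_\alpha$, and $\cX_\alpha\le\cY$.
\end{proof}

\subsection{Sesquiclosure}
The following definitions are those of \cite[Section~5]{CRP}, see
also~\cite{Pon}. An algebraic isomorphism $\varphi$ is \emph{sesquiclosed} if it
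has an $\alpha\alpha'$-extension whenever it takes the fiber of $\alpha$ to the
fiber of~$\alpha'$. A coherent configuration $\cX$ is \emph{sesquiclosed} if
\begin{enumerate}
\item[(S1)] for each $\alpha$, the fibers of $\cX_\alpha$ are the nonempty sets
$\alpha s$, where $s$ runs over the basis relations of~$\cX$,
\item[(S2)] the identity $\id_\cX$ is sesquiclosed.
\end{enumerate}
The \emph{sesquiclosure} $\WLD(\cG)$ is the rainbow whose relations are those
common to all sesquiclosed coherent configurations $\ge\cG$. Thus if one of these
configurations is the smallest, then it equals $\WLD(\cG)$.

Colored graphs $\cG$ and $\cG'$ are \emph{$\WLD$-equivalent} if some sesquiclosed
algebraic isomorphism $\WLD(\cG)\to\WLD(\cG')$ \emph{preserves the initial
colors}, i.e., takes the edge set to the edge set and each vertex color class to
the class of the same color. An algorithm \emph{identifies} $\cG$ if all graphs
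equivalent to $\cG$ with respect to it are isomorphic to~$\cG$.

\section{The $3$-dim Weisfeiler-Leman algorithm}\label{s:wl}

\subsection{The algorithm and its anchored version}
Let the basis relations of a rainbow $\cX$ have distinct colors; we never use the
same color on and off the diagonal. For $x\in\Omega^3$, let $c^{}_0(x)=c_0^-(x)$
be the $3\times 3$ matrix of the colors of the pairs $(x_i,x_j)$. Denote by
$x_{i\leftarrow\gamma}$ the triple $x$ with $x_i$ replaced by~$\gamma$. The
algorithms $\WL_3$ and $\WL_3^-$ compute, respectively, the colorings
\begin{align}
c_{n+1}(x)&=\bigl(c_n(x),\
\mltst{(c_n(x_{1\leftarrow\gamma}),c_n(x_{2\leftarrow\gamma}),
c_n(x_{3\leftarrow\gamma})):\gamma\in\Omega}\bigr),\label{e:wl}\\
c^-_{n+1}(x)&=\bigl(c^-_n(x),\ c^-_n(x_{3\leftarrow x_1}),\
c^-_n(x_{3\leftarrow x_2}),\label{e:anch}\\
&\qquad\qquad\quad
\mltst{(c^-_n(x_{1\leftarrow\gamma}),c^-_n(x_{2\leftarrow\gamma})):
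\gamma\in\Omega}\bigr),\notag
\end{align}
where the double braces denote a multiset.

Let $x$ and $x'$ be triples in colored rainbows on $\Omega$ and $\Omega'$,
possibly the same one. We write $x\equiv x'$ if $c_n(x)=c_n(x')$ for all $n$, and
$x\simeq x'$ if $c^-_n(x)=c^-_n(x')$ for all~$n$. The classes of $\equiv$ and of
$\simeq$ on $\Omega^3$ form the partitions $\WL_3(\cX)$ and $\WL_3^-(\cX)$. In
both cases, $\pr_2$ denotes the partition of the pairs $(\alpha,\beta)$ according
to the class of $(\alpha,\beta,\beta)$. For $\WL_3$, this is the usual projection
to the first two coordinates, by (B) and~\eqref{e:copy} below.

\subsection{The stable colorings}
Consider the following conditions on a relation
$R\subseteq\Omega^3\times\Omega'^{\,3}$, each of which is required for all
$x\R x'$ (cf.\ the bijective game of Hella~\cite{Hel}):
\begin{enumerate}
\item[(A)] $c_0(x)=c_0(x')$;
\item[(B)] there is a bijection $f:\Omega\to\Omega'$ such that
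$x_{i\leftarrow\gamma}\R x'_{i\leftarrow f(\gamma)}$ for all $\gamma\in\Omega$
and $i=1,2,3$;
\item[(B$^-$)] there is such a bijection for $i=1,2$, and
$x_{3\leftarrow x_j}\R x'_{3\leftarrow x'_j}$ for $j=1,2$.
\end{enumerate}

\begin{lemma}\label{l:largest}
The largest relation satisfying {\rm(A)} and {\rm(B)} is $\equiv$. The largest
relation satisfying {\rm(A)} and {\rm(B$^-$)} is $\simeq$.
\end{lemma}
\begin{proof}
If $R$ satisfies (A) and (B), then $x\R x'$ implies $c_n(x)=c_n(x')$ by induction
on~$n$. Conversely, by finiteness there is $n$ such that each of the equalities
$c_n(x)=c_n(x')$ and $c_{n+1}(x)=c_{n+1}(x')$ is equivalent to $x\equiv x'$. Then
\eqref{e:wl} gives (B) for~$\equiv$. The second statement follows
from~\eqref{e:anch} in the same way.
\end{proof}

Condition (A) preserves equalities of coordinates. Applying it to
$x_{i\leftarrow x_j}$ with $i\in\{1,2\}\setminus\{j\}$, we see that the bijection
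in (B) or (B$^-$) takes $x_j$ to $x'_j$ for $j=1,2,3$. Therefore (A) and (B)
imply (B$^-$), so that
\begin{equation}\label{e:weaker}
x\equiv x'\ \Rightarrow\ x\simeq x',
\end{equation}
and if $R$ is either $\equiv$ or $\simeq$, then
\begin{equation}\label{e:copy}
x\R x'\ \Rightarrow\ x_{i\leftarrow x_j}\R x'_{i\leftarrow x'_j}
\qquad\text{for all } i,j.
\end{equation}
For graphs, the same use of (A) shows that the bijection in (B) satisfies
\begin{equation}\label{e:adj}
\gamma\text{ is adjacent to }x_j\ \Leftrightarrow\
f(\gamma)\text{ is adjacent to }x'_j,\qquad j=1,2,3.
\end{equation}

Two colored graphs are \emph{$\WL_3$-equivalent} if some bijection
$\Omega^3\to\Omega'^{\,3}$, $y\mapsto y'$, satisfies $y\equiv y'$ for all~$y$.
The \emph{$\WL_3^-$-equivalence} is defined likewise by~$\simeq$. In both cases
\emph{one pair of related triples $x,x'$ suffices}. Indeed, any $y$ is reached
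from $x$ by putting $y_3$ in the first position, copying it to the third, and
then putting $y_1$ and $y_2$ in their positions. Following these steps from $x'$
by means of (B$^-$) defines the required bijection.

\section{Biplanes}\label{s:biplanes}

A \emph{biplane graph} is a $k$-regular bipartite graph in which any two distinct
vertices of the same part have exactly two common neighbors. These are the
incidence graphs of the biplanes with block size~$k$. We assume that $k\ge4$.

\subsection{A one-point extension}
Let $\cG$ be a biplane graph. Partition $\Omega^2$ into the diagonal~$s_0$, the
edge set~$s_1$, the set $s_2$ of pairs of distinct vertices in the same part, and
the remainder~$s_3$. Fix a vertex $\alpha$ and put $D_i=\alpha s_i$. A vertex of
$D_2$ has two neighbors in~$D_1$, and two vertices of $D_1$ have one common
neighbor in~$D_2$. So $D_2$ can be identified with the set of $2$-subsets
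of~$D_1$. Since the two parts have equal size,
$$
|D_0|=1,\qquad |D_1|=k,\qquad |D_2|=\tbinom k2,\qquad |D_3|=\tbinom{k-1}2.
$$

Let $t$ consist of the pairs of distinct vertices of $D_2$ with a common neighbor
in~$D_1$. Denote by $\cY(\alpha)$ the rainbow formed by $t$ and the nonempty sets
$$
s_{ijl}=\bigl((D_i\times D_j)\cap s_l\bigr)\setminus t,\qquad 0\le i,j,l\le 3.
$$

\begin{lemma}\label{l:point}
The rainbow $\cY(\alpha)$ is a coherent configuration with fibers
$D_0,\ldots,D_3$. The list of the nonempty $s_{ijl}$ and the intersection numbers
depend only on~$k$.
\end{lemma}
\begin{proof}
Let $M$ and $N$ be the $D_1\times D_2$ and $D_2\times D_3$ blocks of the adjacency
matrix of~$\cG$, and let $Q=M^TM$. We write $I$ and $J$ for the identity and
all-one blocks, and pad all blocks with zeros to $\Omega\times\Omega$ matrices.
The adjacency matrix of $t$ is $Q-2I$. Hence the adjacency matrices of the basis
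relations of $\cY(\alpha)$ and the matrices
\begin{equation}\label{e:span}
\text{all blocks } I,\quad \text{all blocks } J,\quad M,\quad M^T,\quad N,\quad
N^T,\quad Q
\end{equation}
are linear combinations of one another, by formulas independent of $\cG$
and~$\alpha$.

The row and column sums are $k-1$ and $2$ for $M$, and $k-2$ and $k$ for~$N$. Thus
every block in~\eqref{e:span} has constant row and column sums determined by~$k$.
These sums determine which $s_{ijl}$ are empty, and all products with a
factor~$J$. Counting the common neighbors of two vertices in the same part gives
\begin{equation}\label{e:prod}
\begin{aligned}
MM^T&=(k-2)I+J, &\qquad MN&=2J,\\
N^TN&=(k-2)I+2J, & NN^T&=(k-2)I+2J-Q.
\end{aligned}
\end{equation}
Consequently,
$$
MQ=(k-2)M+2J,\qquad QN=4J,\qquad Q^2=(k-2)Q+4J.
$$
Together with $M^TM=Q$ and their transposes, these formulas cover all nonzero
products of two of $M,M^T,N,N^T,Q$. So the span of~\eqref{e:span} is closed under
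multiplication, with structure constants depending only on~$k$. In the basis of
adjacency matrices, these constants are the intersection numbers.
\end{proof}

\subsection{Claws}
A \emph{claw} in a biplane graph is a triple $x$ of distinct vertices with a
common neighbor~$\omega$. This \emph{center} $\omega$ is unique, because no two
vertices have three common neighbors. For $\{i,j,l\}=\{1,2,3\}$, let $\omega_l$
be the common neighbor of $x_i$ and $x_j$ other than~$\omega$. The claw is
\emph{closed} if $\omega_1,\omega_2,\omega_3$ have a common neighbor, so that the
claw is a corner of a cube. Otherwise it is \emph{open}.

\begin{lemma}\label{l:claw}
Let $x\equiv x'$ be triples in biplane graphs of valency~$k$. If $x$ is an open
claw, then so is~$x'$.
\end{lemma}
\begin{proof}
By~\eqref{e:adj}, the relation $\equiv$ preserves the property of having a common
neighbor. In particular, $x'$ is a claw. Let $h(x)$ be the number of vertices
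$\gamma$ such that each of $x_{1\leftarrow\gamma}$, $x_{2\leftarrow\gamma}$,
$x_{3\leftarrow\gamma}$ has a common neighbor. By~(B), we have $h(x)=h(x')$. So it
suffices to show that a claw $x$ is closed if and only if $h(x)>k$.

All $k$ neighbors of $\omega$ are counted in $h(x)$. Any other vertex is counted
exactly when it is adjacent to $\omega_1$, $\omega_2$, and~$\omega_3$. Finally, a
common neighbor of $\omega_1,\omega_2,\omega_3$ is not adjacent to~$\omega$, for
otherwise it would lie in each of $\{x_2,x_3\}$, $\{x_1,x_3\}$,
and~$\{x_1,x_2\}$.
\end{proof}

\begin{lemma}\label{l:unique}
Up to isomorphism, at most one biplane graph of valency $6$ has no open claws.
\end{lemma}
\begin{proof}
Fix a vertex $\alpha$ in such a graph. The neighbors of $\delta\in D_3$ are
$2$-subsets of~$D_1$. Since $MN=2J$, they are the edges of a $2$-regular graph
$H_\delta$ on~$D_1$. Each of the twenty $3$-subsets of $D_1$ is a closed claw with
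center~$\alpha$, and so is a triangle of some~$H_\delta$. There are ten graphs
$H_\delta$, each with at most two triangles. Hence each $H_\delta$ is a pair of
disjoint triangles, and this identifies $D_3$ with the ten partitions of $D_1$
into two $3$-subsets. A $2$-subset is adjacent to a partition exactly when it lies
in one of its classes. This describes the graph completely.
\end{proof}

\subsection{Two biplanes on $16$ points}
Let $V=\bF_2^2$ with the standard dot product, and let $\varepsilon(i,j)\in\bF_2$
be given for all ordered pairs of distinct $i,j\in V$. Take two copies of
$V\times V$, whose elements are called \emph{points} $(i,a)$ and \emph{blocks}
$[j,b]$. The first coordinate is the \emph{index} of a point or block. Join
$(i,a)$ and $[j,b]$ by an edge if
\begin{equation}\label{e:inc}
i\ne j\quad\text{and}\quad (i+j)\cdot(a+b)=\varepsilon(i,j).
\end{equation}

This is a biplane graph of valency~$6$. Indeed, each vertex has two neighbors of
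each of the three other indices. A common neighbor $[j,b]$ of distinct points
$(i,a)$ and $(i,a')$ must satisfy $(i+j)\cdot(a+a')=0$. This determines $j\ne i$,
and then \eqref{e:inc} leaves two choices of~$b$. Two points of distinct indices
$i,i'$ have exactly one common neighbor of each index $j\notin\{i,i'\}$, because
$i+j$ and $i'+j$ are linearly independent. The same arguments apply to blocks.

Let $\cG_0$ be the graph with $\varepsilon=0$. Fix $j_0\ne0$, and let $\cG_1$ be
the graph with $\varepsilon(0,j_0)=1$ and all other values of $\varepsilon$ equal
to~$0$.

\begin{lemma}\label{l:two}
The following statements hold:
\begin{enumerate}
\item[(1)] all claws of $\cG_0$ are closed,
\item[(2)] $\cG_1$ has an open claw,
\item[(3)] $\cG_1$ has distinct points $\beta,\beta'$ such that all claws
$(\beta,\beta',\gamma)$ are closed.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In $\cG_0$, a point and a block are adjacent exactly when their sum in
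$V\times V$ belongs to $E=\{(u,v):u\ne0,\ u\cdot v=0\}$. A claw with center
$\omega$ thus has the form $x_i=\omega+e_i$ with distinct $e_1,e_2,e_3\in E$. Then
$\omega_l=\omega+e_i+e_j$ for $\{i,j,l\}=\{1,2,3\}$, and the vertex
$x_1+x_2+x_3=\omega_l+e_l$ is adjacent to every~$\omega_l$.

(2) Take a block $\omega$ and three of its neighbors $x_1,x_2,x_3$ with distinct
indices. By the description of common neighbors above, $\omega_l$ has the same
index as~$x_l$. Suppose that $\omega_1,\omega_2,\omega_3$ have a common neighbor.
It must have the same index as~$\omega$. We obtain points $(i,a_i)$ and blocks
$[j,b_j]$, one for each $i,j\in V$, which are adjacent whenever $i\ne j$. Add the
twelve equations~\eqref{e:inc}. On the left, each $a_i$ and each $b_j$ is
multiplied by the sum of the three nonzero vectors of~$V$, which is~$0$. On the
right, the sum is~$1$, a contradiction.

(3) Take $\beta=(i,0)$ and $\beta'=(i,a)$ with $i,a\ne0$ and $i\cdot a=0$. Both
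common neighbors of these points have index~$0$. So if $(\beta,\beta',\gamma)$ is
a claw, then $\gamma$ has nonzero index. Thus all four points $\beta$, $\beta'$,
$\gamma$, and $\beta+\beta'+\gamma$ have nonzero indices, and hence have the same
neighbors in $\cG_1$ as in~$\cG_0$. By the proof of~(1), the claw is closed.
\end{proof}

\section{Sesquiclosed coherent configurations and the anchored
algorithm}\label{s:anchored}

In this section, $c(x)$ denotes the stable anchored color $(c_n^-(x))_{n\ge0}$ of
a triple, and $c(\alpha,\beta)=c(\alpha,\beta,\beta)$. The following holds
uniformly for all colored graphs:
\begin{enumerate}
\item[(P1)] $c(\alpha,\beta,\gamma)$ determines $c(\beta,\alpha,\gamma)$ and
$\mltst{(c(\alpha,\delta,\gamma),c(\delta,\beta,\gamma)):\delta\in\Omega}$;
\item[(P2)] $c(\alpha,\beta)$, $c(\beta,\beta,\alpha)$, and $c(\beta,\alpha)$
determine one another;
\item[(P3)] $c(x)$ determines $c(x_i,x_j)$ for all $i,j$.
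\end{enumerate}
Indeed, (P1) follows from the symmetry of~\eqref{e:anch} in the first two
coordinates and from~(B$^-$). For (P2), apply~\eqref{e:copy} along the chain
$$
(\alpha,\beta,\beta)\to(\alpha,\beta,\alpha)\to(\beta,\beta,\alpha)\to
(\beta,\alpha,\alpha)
$$
and along the same chain with $\alpha$ and $\beta$ interchanged. Finally,
\eqref{e:copy} leads from $x$ to $(x_i,x_j,x_j)$ for all $i\le j$, which together
with (P2) gives~(P3).

\begin{lemma}\label{l:up}
For every colored graph $\cG$, the partition $\cY=\pr_2\WL_3^-(\cG)$ is a
sesquiclosed coherent configuration, and $\cY\ge\cG$. If $\cG'$ is
$\WL_3^-$-equivalent to~$\cG$, then matching equal colors is a sesquiclosed
algebraic isomorphism from $\cY$ to $\cY'=\pr_2\WL_3^-(\cG')$.
\end{lemma}
\begin{proof}
For $\gamma\in\Omega$, let $\cY^\gamma$ be the partition of the pairs
$(\alpha,\beta)$ according to $c(\alpha,\beta,\gamma)$. By (A) and (P1), it is a
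coherent configuration with fiber~$\{\gamma\}$. By (A), (P2), and (P3), the
partition $\cY$ is a rainbow and $\cG\le\cY\le\cY^\gamma$. By (P1) with
$\gamma=\beta$ and by (P3), the color $c(\alpha,\beta)$ determines
$\mltst{(c(\alpha,\delta),c(\delta,\beta)):\delta\in\Omega}$. Hence $\cY$ is
coherent.

The fibers of $\cY^\gamma$ sort the points $\beta$ by $c(\beta,\beta,\gamma)$, or
equivalently, in view of (P2), by $c(\gamma,\beta)$. So they are the nonempty sets
$\gamma s$ with $s$ a basis relation of~$\cY$. Now (S1) follows from
Lemma~\ref{l:ext}(2).

Let $\gamma\in\Omega$ and $\gamma'\in\Omega'$ satisfy
$c(\gamma,\gamma)=c(\gamma',\gamma')$; such points exist by the equivalence of the
graphs. Applying (P1) twice, we see that the same colors occur in $\cY^\gamma$ and
in~$\cY'^{\,\gamma'}$. By (P1) again, matching them is an algebraic isomorphism.
It takes $1_\gamma$ to $1_{\gamma'}$, and by (P3) it takes each basis relation of
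$\cY$ to the basis relation of $\cY'$ of the same color. Thus matching colors is
an algebraic isomorphism $\cY\to\cY'$, and by Lemma~\ref{l:ext}(1) it has a
$\gamma\gamma'$-extension for all such $\gamma,\gamma'$. This means that it is
sesquiclosed. The case $\cG'=\cG$ gives~(S2).
\end{proof}

\begin{lemma}\label{l:down}
Let $\cZ\ge\cG$ and $\cZ'\ge\cG'$ be sesquiclosed coherent configurations, and let
$\psi:\cZ\to\cZ'$ be a sesquiclosed algebraic isomorphism preserving the initial
colors. If $\psi(r(\alpha,\beta))=r(\alpha',\beta')$, then
$c(\alpha,\beta)=c(\alpha',\beta')$.
\end{lemma}
\begin{proof}
Write $x\R x'$ if $\psi$ has an $x^{}_3x'_3$-extension that takes
$r_{x_3}(x_1,x_2)$ to $r_{x'_3}(x'_1,x'_2)$. We first show that
$\psi(r(\alpha,\beta))=r(\alpha',\beta')$ implies
\begin{equation}\label{e:pairs}
(\alpha,\beta,\alpha)\R(\alpha',\beta',\alpha')\quad\text{and}\quad
(\alpha,\beta,\beta)\R(\alpha',\beta',\beta').
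\end{equation}
Put $s=r(\alpha,\beta)$. Since $\psi$ respects supports, it has an
$\alpha\alpha'$-extension. By (S1), we have
$r_\alpha(\alpha,\beta)=s\cap(\{\alpha\}\times\Omega)$. The extension takes this
basis relation to $\psi(s)\cap(\{\alpha'\}\times\Omega')$, which contains
$(\alpha',\beta')$. This proves the first part of~\eqref{e:pairs}. The second
follows in the same way from
$r_\beta(\alpha,\beta)=s\cap(\Omega\times\{\beta\})$.

By \eqref{e:pairs} and Lemma~\ref{l:largest}, it remains to check (A) and (B$^-$)
for~$R$. Let $x\R x'$, and let $\theta$ be the corresponding extension. For each
$i$, it takes the fiber of $x_i$ in $\cZ_{x_3}$ to the fiber of $x'_i$
in~$\cZ'_{x'_3}$. Hence
$$
\theta(r_{x_3}(x_i,x_j))=r_{x'_3}(x'_i,x'_j)\qquad\text{for all } i,j.
$$
Indeed, for $\{i,j\}=\{1,2\}$ this is the hypothesis, and each of the other basis
relations is determined by the fibers of $x_i$ and~$x_j$. As $\theta$
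extends~$\psi$, we get $\psi(r(x_i,x_j))=r(x'_i,x'_j)$. This gives (A) and,
by~\eqref{e:pairs}, the second half of~(B$^-$).

For basis relations $u,v$ of $\cZ_{x_3}$, the sets $x_1u\cap x_2v^*$ and
$x'_1\theta(u)\cap x'_2\theta(v)^*$ have equal size, because $\theta$ preserves
the intersection numbers. As $u$ and $v$ vary, these sets partition $\Omega$
and~$\Omega'$. Any bijection $f$ that matches them satisfies the first half
of~(B$^-$).
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:biplane}]
Let $\cX$ be the rainbow $\{s_0,s_1,s_2,s_3\}$ of $\cG$, and let $\cX'$ be that
of~$\cG'$. By Lemma~\ref{l:point}, for $\beta\in\alpha s_l$ the number
$|\alpha s_i\cap\beta s_j|$ depends only on $i,j,l$, and~$k$. So $\cX$ is
coherent. Since $s_0\cup s_2$ is the composition of $s_1$ with itself,
$\cX=\WL(\cG)$.

For any $\alpha\in\Omega$ and $\alpha'\in\Omega'$, Lemma~\ref{l:point} shows that
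matching relations with the same name is an algebraic isomorphism
$\cY(\alpha)\to\cY(\alpha')$. It takes $1_\alpha$ to $1_{\alpha'}$ and each $s_l$
to its counterpart~$s'_l$. By Lemma~\ref{l:ext}(1), the map $s_l\mapsto s'_l$ is a
sesquiclosed algebraic isomorphism $\cX\to\cX'$. For $\cG'=\cG$, this is~(S2).
Condition (S1) follows from Lemma~\ref{l:ext}(2), because the fibers of
$\cY(\alpha)$ are the sets~$\alpha s_l$. Thus $\WLD(\cG)=\cX$, and likewise
$\WLD(\cG')=\cX'$, so the graphs are $\WLD$-equivalent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:counter}]
Let $x$ be an open claw of $\cG_1$, and let $\beta,\beta'$ be as in
Lemma~\ref{l:two}.

(1) By Theorem~\ref{t:biplane}, the pairs $(x_1,x_2)$ and $(\beta,\beta')$ lie in
the same basis relation $s_2$ of $\WLD(\cG_1)$. If they were in the same class of
$\pr_2\WL_3(\cG_1)$, then (B) would give a vertex $\gamma$ with
$x\equiv(\beta,\beta',\gamma)$. This contradicts Lemmas~\ref{l:claw}
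and~\ref{l:two}(3).

(2) The graphs are $\WLD$-equivalent by Theorem~\ref{t:biplane}. By
Lemmas~\ref{l:claw} and~\ref{l:two}(1), no triple $x'$ of $\cG_0$ satisfies
$x\equiv x'$.

(3) By (2), the algorithm $\WLD$ does not identify~$\cG_0$. Let $\cG$ be
$\WL_3$-equivalent to~$\cG_0$. By (A) and~\eqref{e:adj}, it inherits the following
properties of~$\cG_0$. It is $6$-regular on $32$ vertices; two distinct vertices
have $0$ or $2$ common neighbors; adjacent vertices have none; and having a common
neighbor is an equivalence relation. The classes of this relation contain no edges
and have $1+6\cdot5/2=16$ vertices each. Hence $\cG$ is a biplane graph. It has no
open claws by Lemmas~\ref{l:claw} and~\ref{l:two}(1), and so is isomorphic to
$\cG_0$ by Lemma~\ref{l:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:correct}]
By Lemma~\ref{l:up}, $\cY=\pr_2\WL_3^-(\cG)$ is a sesquiclosed coherent
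configuration $\ge\cG$. If $\cZ$ is another one, then Lemma~\ref{l:down} for
$\psi=\id_\cZ$ shows that $\cY\le\cZ$. Hence $\cY=\WLD(\cG)$. Now
$\WL_3^-$-equivalent graphs are $\WLD$-equivalent by Lemma~\ref{l:up}. Conversely,
if two graphs are $\WLD$-equivalent, then Lemma~\ref{l:down} provides triples
$x\simeq x'$ in them, so they are $\WL_3^-$-equivalent.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:valid}]
Everything except the first equality follows from Theorem~\ref{t:correct}
and~\eqref{e:weaker}. Let $\cY=\WLD(\cG)$. The relation $\equiv$ computed for
$\cG$ satisfies (A) for~$\cY$, by \eqref{e:weaker}, (P3), and
Theorem~\ref{t:correct}. The relation $\equiv$ computed for $\cY$ satisfies (A)
for~$\cG$, because $\cY\ge\cG$. Condition (B) does not involve the initial colors,
so the two relations coincide by Lemma~\ref{l:largest}.
\end{proof}

\begin{remark}\label{r:gap}
Let $R$ be the relation from the proof of Lemma~\ref{l:down}. It is claimed in
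\cite[Lemma~6.2]{CRP} that if $x\R x'$, then Duplicator wins the $4$-pebble game
starting from $(x,x')$, i.e., $x\equiv x'$. The argument given there shows only
that Duplicator survives the first round. Once the pebble is lifted from~$x_3$,
the remaining triples need not be related by~$R$, and the argument cannot be
repeated. In $\cG_1$ with $\psi=\id$, any two claws are related by~$R$, because
for every claw $x$ the pair $(x_1,x_2)$ lies in the relation $t$ of $\cY(x_3)$.
Yet $\WL_3$ separates the open claws from the closed ones. Hence Theorem~6.1 and
Lemma~6.2 of~\cite{CRP} are false.
\end{remark}

\begin{remark}
The introduction of~\cite{CRP} also describes $\WLD$ informally: a pair is colored
by the multiset of its colors in all one-point extensions. Our counterexample
applies to this reading too. In a biplane graph, the name of the class of
$(\beta,\gamma)$ in $\cY(\alpha)$ is determined by the relations $s_l$ between
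$\alpha,\beta,\gamma$ and by whether they form a claw. A pair in $s_2$ extends to
exactly $2(k-2)$ claws. So the multiset depends only on $k$ and on the relation
$s_l$ containing~$(\beta,\gamma)$.
\end{remark}

\section{Applications to projective planes}\label{s:planes}

\begin{proof}[Proof of Theorem~\ref{t:planes}]
Consider the incidence graphs of two planes of order~$q$. Let the \emph{type} of a
triple of vertices record which entries are points and which are lines, which are
equal, which are adjacent, and whether all three have a common neighbor. The
relation of having the same type is nonempty and satisfies~(A). By
Lemma~\ref{l:largest}, it suffices to check~(B).

For a triple $x$, let $C$ be the smallest set of vertices that contains
$x_1,x_2,x_3$ and the common neighbor of any two of its distinct vertices in the
same part. There are three cases.
\begin{enumerate}
\item[(a)] No part contains two distinct entries. Then $C=\{x_1,x_2,x_3\}$.
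\item[(b)] The entries lie in one part and are not all equal. Then $C$ induces a
star if they have a common neighbor, and a hexagon otherwise.
\item[(c)] Up to order, $x_1\ne x_2$ lie in one part and $x_3$ in the other. Let
$\omega$ be the common neighbor of $x_1$ and~$x_2$. If $x_3$ is adjacent to both
of them, then $x_3=\omega$ and $C=\{x_1,x_2,x_3\}$. If it is adjacent to exactly
one, then $C=\{x_1,x_2,x_3,\omega\}$. If it is adjacent to neither, then $C$ has
exactly one more vertex, the common neighbor of $\omega$ and~$x_3$.
\end{enumerate}
Let $x'$ have the same type as $x$, and let $C'$ be the corresponding set. The
list above shows that there is an isomorphism $f:C\to C'$ of the induced subgraphs
that takes points to points, lines to lines, and each $x_i$ to~$x'_i$.

A vertex outside $C$ has at most one neighbor in~$C$. A vertex with $d$ neighbors
in $C$ has $q+1-d$ neighbors outside~$C$. The same holds for~$C'$. So we can extend
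$f$ by matching, for each $\omega\in C$, its neighbors outside $C$ with the
neighbors of $f(\omega)$ outside~$C'$. Equally many points, and equally many lines,
remain in the two planes; match them arbitrarily. The resulting bijection $f$
preserves the parts, and preserves adjacency and nonadjacency to each vertex
of~$C$.

It remains to see that $x_j,x_l,\gamma$ have a common neighbor if and only if
$x'_j,x'_l,f(\gamma)$ do. If $x_j$ and $x_l$ lie in different parts, there is none.
If $x_j=x_l$, there is one exactly when $\gamma$ lies in the part of~$x_j$.
Otherwise there is one exactly when $\gamma$ is adjacent to the common neighbor of
$x_j$ and~$x_l$, which belongs to~$C$. All these conditions are preserved by~$f$.
Thus $x_{i\leftarrow\gamma}$ and $x'_{i\leftarrow f(\gamma)}$ have the same type
for all $i$ and~$\gamma$, which is~(B).
\end{proof}

\end{document}
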